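\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Born-Oppenheimer separation of trapped lattice bosons at arbitrary interaction strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ bosons with on-site interactions in a one-dimensional lattice and a harmonic trap of strength $\kappa$. For two atoms, S\o rensen and M\o lmer proposed a Born-Oppenheimer separation of center-of-mass and relative motion, and justified it by the fast internal motion of a strongly bound pair. We prove that the separation gives correct energies for any number of atoms and without any difference in time scales. Every level $E_j$ is reproduced with an error of at most $C_N[\kappa+(E_j-E_0)^2]$, where one constant $C_N$ serves for all attractive, vanishing and repulsive interactions. The low levels are thus accurate to order $\kappa$, while the trap frequency is $\sqrt\kappa$. The order of the error cannot be improved, and $C_N$ must grow with $N$. For strong attraction we also give explicit bounds on energies and wave functions.
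\end{abstract}
\maketitle

\section{Introduction}

Experiments with atoms in optical lattices usually involve a weak harmonic confinement as well \cite{BDZ}. Either potential alone leaves the center of mass simple: the lattice conserves the total quasi-momentum, and in the trap the center of mass decouples by Kohn's theorem \cite{Kohn}. In the combined potential neither statement holds. Noninteracting atoms can then be described by Mathieu functions \cite{Rey}, and tightly bound pairs by an effective one-particle model \cite{VP}. For attractive bosons on a ring, an approximate separation of the center of mass was studied in Ref.~\cite{SGM}.

S\o rensen and M\o lmer \cite{SM} treated two trapped lattice bosons by a Born-Oppenheimer (BO) approximation in which the total quasi-momentum is the slow coordinate. They found good numerical agreement for strong attraction, and argued that the method should fail without interaction, where the two motions have similar frequencies. They gave no error estimate, and suggested extensions to more atoms and to mixtures.

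Rigorous BO theory for eigenvalues \cite{CDS,KMSW,Jecko} and its counterpart for Bloch bands \cite{PST} rest on a gap that is large compared with the slow frequency. For the trapped atoms this assumption fails as the attraction is switched off. Weak-trap asymptotics for difference operators \cite{KR,KPV} concern smooth potentials, and so do not cover a contact interaction of arbitrary strength.

Here we prove an error bound that holds for every atom number, every level and every interaction strength. Two mechanisms are at work. If the binding energy exceeds the excitation energy, the separation is adiabatic. Otherwise an approximate Galilean invariance takes over: we show that the terms coupling the two motions are of fourth order in the momenta, uniformly up to the hard-core limit. The two ranges of validity meet, and no interaction strength is left out.

Section II defines the model, and Sec.~III expresses it in center-of-mass and relative variables. In Sec.~IV we set up the BO equations and state the main theorem. Section V proves it regime by regime and shows that it is optimal. Two longer estimates are derived in the appendices.

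\section{Lattice Hamiltonian}

We consider $N\ge2$ bosons with positions $x_i\in\Z$ and quasi-momenta $p_i$. In units of four times the tunneling amplitude,
\begin{equation}
H=\sum_{i=1}^N\Big(\kappa x_i^2+\frac{1-\cos p_i}{2}\Big)+V,\qquad V=u\sum_{i<j}P_{ij},
\label{H}
\end{equation}
where $P_{ij}$ projects on $x_i=x_j$. For $N=2$ and $u=4\pi\gamma$ this is the Hamiltonian of Ref.~\cite{SM}, up to a constant. A single atom in a weak trap has level spacing $\sqrt\kappa$ to leading order.

The eigenvalues are $E_0\le E_1\le\dots$, counted with multiplicity. We assume $0<\kappa\le1$ and write $u_-=\max(-u,0)$. The letters $c$ and $C$ denote positive constants that depend only on $N$ and may change from line to line. We abbreviate $\av O=\av{\psi,O\psi}$.

\section{Center-of-mass and relative motion}

\subsection{Quasi-momentum representation}

The relative configurations form the lattice $\Lambda=\Z^N/\Z\mathbf 1$, where $\mathbf 1=(1,\dots,1)$. With $\sigma(x)=\sum_ix_i$ we define the unitary map
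\[
\Psi(\theta;x)=\sqrt{\frac N{2\pi}}\sum_{n\in\Z}\ee^{-\ii\theta\sigma(x+n\mathbf 1)}\psi(x+n\mathbf 1),\qquad
\theta\in I=[-\pi/N,\pi/N],\quad x\in\Lambda .
\]
The total quasi-momentum is $N\theta$, and $\sigma$ acts as $\ii\partial_\theta$. The boundary condition is $\Psi(\pi/N)=U\Psi(-\pi/N)$ with $U=\ee^{-2\pi\ii\sigma/N}$.

Let $\tau_i=\ee^{\ii r_i}$ be the shift $\psi(x)\mapsto\psi(x+e_i)$ on $\ell^2(\Lambda)$. The relative quasi-momenta obey $\sum_ir_i=0$ modulo $2\pi$, and the Hamiltonian becomes
\begin{equation}
H=-\mu\,\partial_\theta^2+h(\theta),\qquad h(\theta)=W+V+T(\theta),\qquad \mu=\kappa/N,
\label{split}
\end{equation}
with
\[
W=\kappa\sum_i(x_i-\sigma/N)^2,\qquad T(\theta)=\sum_i\sin^2\frac{\theta+r_i}2 .
\]
For $N=2$ the variables of Ref.~\cite{SM} are $q_+=2\theta$ and $q_-=2r_2$.

The addition theorem for the cosine gives
\begin{equation}
h(\theta)=h(0)+w(\theta)-(1-\cos\theta)\,T+\sin\theta\,S,
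\label{coupling}
\end{equation}
where
\[
w(\theta)=\frac N2(1-\cos\theta),\qquad T=T(0),\qquad S=\frac12\sum_i\sin r_i .
\]
Only the last two terms in Eq.~(\ref{coupling}) couple the two motions.

\subsection{Elementary bounds}

The following inequalities hold on all of $\ell^2(\Lambda)$, and hence on symmetric functions. Since $|\sin\sum_ia_i|\le\sum_i|\sin a_i|$,
\begin{equation}
N^{-1}\sin^2(N\theta/2)\le T(\theta)\le N .
\label{Tbound}
\end{equation}

Put $s_i=|\sin(r_i/2)|$, so that $T=\sum_is_i^2$, and let $\rho_m=r_1+\dots+r_m$. We sum the identity
\[
\sin\rho_{m-1}+\sin r_m-\sin\rho_m=4\sin\frac{\rho_{m-1}}2\,\sin\frac{r_m}2\,\sin\frac{\rho_m}2
\]
over $2\le m\le N$. The left side adds up to $2S$. On the right we use $|\sin(\rho_{m-1}/2)|\le\sum_{i<m}s_i$ and, by the constraint on the momenta, $|\sin(\rho_m/2)|\le\sum_{k>m}s_k$. This gives
\begin{equation}
|S|\le2\sum_{i<m<k}s_is_ms_k\le CT^{3/2}\le CT .
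\label{Sbound}
\end{equation}
Each term involves three \emph{different} atoms, which will be essential.

Any $\varphi\in\ell^2(\Z)$ satisfies $|\varphi(0)|^2\le\|\varphi\|\,\|\varphi(\cdot+1)-\varphi\|$. Applied along the orbits of $\tau_i$, this yields
\begin{equation}
\av{P_{ij}}\le2\|\psi\|\av T^{1/2},\qquad\text{and hence}\qquad T\le2(T+V)+Cu_-^2 .
\label{trace}
\end{equation}

Let $\epsilon_0(\theta)\le\epsilon_1(\theta)\le\dots$ be the eigenvalues of $h(\theta)$ on symmetric functions, and put $\epsilon_*=\epsilon_0(0)$. By the Perron-Frobenius theorem the ground state of $h(0)$ on $\ell^2(\Lambda)$ is positive and unique, and therefore symmetric. We have
\begin{equation}
-Cu_-^2\le\epsilon_*\le C\sqrt\kappa,\qquad \epsilon_*\le\epsilon_0(\theta)\le\epsilon_*+w(\theta).
\label{eps}
\end{equation}
The first inequality follows from Eq.~(\ref{trace}). For the second, take a smooth trial function of width proportional to $\kappa^{-1/4}$, supported where no two atoms coincide. The third is the diamagnetic inequality $\av{\psi,h(\theta)\psi}\ge\av{|\psi|,h(0)|\psi|}$. For the fourth, insert the ground state of $h(0)$ in Eq.~(\ref{coupling}) and note that $\av S=0$ for real functions.

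Multiplying the same ground state by $j+1$ independent functions of $\theta/\kappa^{1/4}$ supported in $I$, we also find
\begin{equation}
0\le E_j-\epsilon_*\le C_j\sqrt\kappa ,
\label{Ej}
\end{equation}
where $C_j$ depends on $N$ and $j$ but not on $u$.

\section{Born-Oppenheimer separation}

\subsection{The two equations and their accuracy}

The first BO equation is the eigenvalue problem of $h(\theta)$, which defines the potential curves $\epsilon_n(\theta)$. The second is
\begin{equation}
-\mu f''+\epsilon_n(\theta)f=Ef\quad\text{on }I,
\label{BO}
\end{equation}
where $f$ and $f'$ acquire a phase factor $\xi_n$ between the ends of $I$. We require $\xi_0=1$ when $u\le0$ and leave all other phases arbitrary. This includes the signs $\xi_n=\pm1$ chosen in Ref.~\cite{SM}. The eigenvalues of Eq.~(\ref{BO}) for all $n$, arranged in increasing order, are denoted by $E_0^\BO\le E_1^\BO\le\dots$.

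\begin{theorem}\label{main}
For each $N\ge2$ there is a constant $C_N$ such that, for all $0<\kappa\le1$, all real $u$ and all $j\ge0$,
\begin{equation}
|E_j-E_j^\BO|\le C_N\big[\kappa+(E_j-E_0)^2\big].
\label{result}
\end{equation}
\end{theorem}

By Eq.~(\ref{Ej}), each fixed level is then accurate to $O(\kappa)$, uniformly in $u$. The error is small compared with the trap frequency for all excitation energies $E_j-E_0\ll\kappa^{1/4}$. The potential curves are allowed to cross, and the interaction may depend on $\kappa$ in any way.

\subsection{An isolated potential curve}

We first treat the adiabatic situation. The following lemma extends the Brattsev-Epstein bounds on the ground state \cite{Epstein} to excited states, in the spirit of Ref.~\cite{CDS}. It applies on $I$, and also on a subinterval if Dirichlet conditions are imposed on both the exact and the BO problem.

\begin{lemma}\label{curve}
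Suppose that $\epsilon_1(\theta)\ge\epsilon_*+\Delta$ with $\Delta>0$, and that $\epsilon_0(\theta)$ has a smooth normalized eigenvector $A(\theta)$ with $\av{A,A'}=0$ and $\|A'\|^2\le g$. On $I$, suppose also that $A(\pi/N)=UA(-\pi/N)$ and $\xi_0=1$. If $E_j\le\epsilon_*+\Delta/2$, then
\[
|E_j-E_j^\BO|\le\mu g .
\]
Moreover, a normalized eigenfunction $\Psi$ with energy $E_j$ satisfies $\|\Psi-fA\|^2\le3\mu g/\Delta$, where $f(\theta)=\av{A(\theta),\Psi(\theta)}$.
\end{lemma}

\begin{proof}
Let $\bar E_j$ be the levels of Eq.~(\ref{BO}) for $n=0$ alone. Since $\|(fA)'\|^2=|f'|^2+|f|^2\|A'\|^2$, the min-max principle gives $E_j\le\bar E_j+\mu g$.

For the converse, write a general state as $\Psi=fA+\Psi_\perp$ with $\Psi_\perp(\theta)\perp A(\theta)$. Put $d=\epsilon_*+\Delta-E_j$, so that $d\ge\Delta/2\ge E_j-\epsilon_*$. From $f'=\av{A,\Psi'}+\av{A',\Psi_\perp}$ and the Cauchy-Schwarz inequality,
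\[
|f'|^2\le\Big(\frac1\mu+\frac gd\Big)\big(\mu\|\Psi'\|^2+d\|\Psi_\perp\|^2\big)
\]
at each $\theta$. Therefore
\[
\av{\Psi,(H-E_j)\Psi}\ge\int\Big[\frac{\mu|f'|^2}{1+\mu g/d}+(\epsilon_0-E_j)|f|^2\Big]\mathrm d\theta .
\]
On the span of the lowest $j+1$ eigenfunctions the left side is nonpositive. On this span the map $\Psi\mapsto f$ is injective, because $f=0$ makes the left side at least $d\|\Psi\|^2$. Using $\epsilon_0\ge\epsilon_*$, we obtain
\[
\bar E_j-\epsilon_*\le(1+\mu g/d)(E_j-\epsilon_*)\le E_j-\epsilon_*+\mu g .
\]
The higher curves have no levels below $\epsilon_*+\Delta$. Hence $\min(\bar E_j,E_j)\le E_j^\BO\le\bar E_j$, and the first claim follows.

Now let $\Psi$ be the eigenfunction, and let norms include the integration over $\theta$. With $Z=\Psi'-A\av{A,\Psi'}$ we have $\Psi_\perp'=Z-fA'-A\av{A',\Psi_\perp}$. Testing the eigenvalue equation with $\Psi_\perp$ and using $\mu\|\Psi'\|^2\le d$ gives
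\[
d\|\Psi_\perp\|^2\le\mu\big(-\|Z\|^2+\sqrt g\,\|Z\|+\sqrt g\,\|\Psi_\perp\|\|\Psi'\|\big)
\le\frac{\mu g}4+\sqrt{\mu gd}\,\|\Psi_\perp\| .
\]
Thus $\|\Psi_\perp\|^2\le\frac14(1+\sqrt2)^2\mu g/d\le3\mu g/\Delta$.
\end{proof}

\section{Born-Oppenheimer energies}

To prove Theorem~\ref{main} we fix $j$ and introduce the energy scale
\begin{equation}
\lambda=E_j-\epsilon_*+\sqrt\kappa .
\end{equation}
By Eq.~(\ref{Ej}), $\sqrt\kappa\le\lambda\le E_j-E_0+C\sqrt\kappa$. It is therefore enough to show that $|E_j-E_j^\BO|\le C\lambda^2$.

For $\lambda\le\lambda_0$ we distinguish three regimes:
\[
u<-2,\qquad -2\le u<-L\sqrt\lambda,\qquad u\ge-L\sqrt\lambda .
\]
The case $\lambda>\lambda_0$ is treated afterwards. The large constant $L$ is fixed in Sec.~\ref{moderate}, and the small constant $\lambda_0$ is chosen last. Both depend only on $N$.

\subsection{Strong attraction}

In this regime all constants are explicit.

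\begin{theorem}\label{strong}
Let $u<0$ and $\Delta=(N-1)|u|-N/2>0$, and let $\kappa$ be any positive number. Every level with $E_j\le\epsilon_*+\Delta/2$ satisfies
\begin{equation}
|E_j-E_j^\BO|\le\frac{\kappa N}{4\Delta^2}.
\end{equation}
Its eigenfunction has weight at most $3\kappa N/(4\Delta^3)$ outside the space of products $f(\theta)A(\theta)$, where $A(\theta)$ is the ground state of $h(\theta)$.
\end{theorem}

\begin{proof}
Let $\Omega\in\ell^2(\Lambda)$ be the state with all atoms on one site, and let $v_0=uN(N-1)/2$. Then $\av{\Omega,h(\theta)\Omega}=v_0+N/2$. Every other configuration has at least $N-1$ fewer coinciding pairs, so the form of $h(\theta)$ is at least $v_0+(N-1)|u|$ on $\Omega^\perp$. It follows that $\epsilon_1(\theta)-\epsilon_0(\theta')\ge\Delta$ for all $\theta,\theta'$, and that $\av{\Omega,A}\neq0$.

Choose $\av{\Omega,A}>0$. The antiunitary map $\psi(x)\mapsto\overline{\psi(-x)}$ commutes with $h(\theta)$ and fixes $\Omega$, so it fixes $A$. Hence $\av{A,A'}$ is real, and it vanishes by normalization. Likewise, $h(\theta+2\pi/N)=Uh(\theta)U^{-1}$ and $U\Omega=\Omega$ imply $A(\pi/N)=UA(-\pi/N)$. Finally, first-order perturbation theory gives $\|A'\|\le\|h'\|/\Delta\le N/(2\Delta)$. Lemma~\ref{curve} now applies.
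\end{proof}

For $u<-2$ we have $\Delta\ge N/2\ge1$. The error is then at most $\kappa/N\le\lambda^2$, provided that $\lambda_0\le1/2$.

Theorem~\ref{strong} accounts for the agreement seen in Fig.~5 of Ref.~\cite{SM}. For $N=2$ and $\gamma=-10$, the error is below $3.3\times10^{-5}\kappa$ for all levels up to $62$ energy units above $\epsilon_*$.

\subsection{Restriction to small quasi-momenta}

In the next two regimes the low-lying states are concentrated near $\theta=0$. For a fixed $\theta_0\in(0,\pi/N)$, suppose that
\begin{equation}
\epsilon_0(\theta)\ge\epsilon_*+c\qquad\text{for }\theta_0/2\le|\theta|\le\pi/N .
\label{outer}
\end{equation}
Let a superscript $D$ mark levels calculated on $|\theta|<\theta_0$ with Dirichlet conditions. Take smooth functions with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ is supported in $|\theta|<\theta_0$ and $\chi_2$ vanishes for $|\theta|\le\theta_0/2$. The IMS localization formula \cite{CFKS} reads
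\[
H=\chi_1H\chi_1+\chi_2H\chi_2-\mu(\chi_1'^2+\chi_2'^2).
\]
With the min-max principle it gives
\begin{equation}
\min(E_j^D,\epsilon_*+c)-C\kappa\le E_j\le E_j^D .
\label{loc}
\end{equation}
The same inequalities hold for the BO levels, whatever the phases $\xi_n$. For small $\lambda_0$ they imply $E_j^D\le\epsilon_*+\lambda+C\lambda^2$. It then suffices to prove $|E_j^D-E_j^{\BO,D}|\le C\lambda^2$.

From now on we write $K=h(0)-\epsilon_*\ge0$.

\subsection{Moderate attraction}\label{moderate}

For $-2\le u<-L\sqrt\lambda$ the atoms form a cluster whose gap may be very small. We need the following uniform statement, which is proved in Appendix~\ref{appgap}.

\begin{lemma}\label{gap}
There is a constant $L_0$ such that the following holds for $-2\le u\le-L_0\kappa^{1/4}$.

(a) $\epsilon_1(0)-\epsilon_*\ge cu^2$.

(b) For each $\theta_1\in(0,\pi/N]$ there is $c_1>0$, depending only on $N$ and $\theta_1$, such that $\epsilon_0(\theta)\ge\epsilon_*+c_1-C\sqrt\kappa$ for $\theta_1\le|\theta|\le\pi/N$.
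\end{lemma}

We take $L\ge L_0$, so that the lemma applies. Equations~(\ref{Sbound})--(\ref{eps}) give $|S|\le CT\le C(K+u^2)$. By Eq.~(\ref{coupling}),
\[
\pm\big[h(\theta)-\epsilon_*-w(\theta)-K\big]\le C|\theta|(K+u^2).
\]
Put $K_\theta=h(\theta)-\epsilon_0(\theta)$. For a sufficiently small $\theta_0$, independent of $L$, the min-max principle and Lemma~\ref{gap}(a) show that
\begin{equation}
\epsilon_1(\theta)-\epsilon_0(\theta)\ge c_2u^2,\qquad T\le C(K_\theta+u^2),\qquad|\theta|\le\theta_0 .
\label{gaptheta}
\end{equation}

Choose the phase of the ground state $A(\theta)$ so that $\av{A,A'}=0$. We differentiate the eigenvalue equation and take the inner product with $A'$. The scalar terms drop out, and
\[
\av{A',K_\theta A'}=-\av{A',(\cos\theta\,S-\sin\theta\,T)A}
\le C\av{A',TA'}^{1/2}\av{A,TA}^{1/2}\le C|u|\,\av{A',K_\theta A'}^{1/2}.
\]
The last step uses both parts of Eq.~(\ref{gaptheta}). Hence $c_2u^2\|A'\|^2\le\av{A',K_\theta A'}\le Cu^2$. Thus $\|A'\|\le C$, even though the gap closes as $u\to0$.

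We now fix $L\ge L_0$ with $c_2L^2\ge4$. Lemma~\ref{gap}(b) gives Eq.~(\ref{outer}) for small $\lambda_0$, so that $E_j^D-\epsilon_*\le2\lambda\le c_2u^2/2$. Lemma~\ref{curve} with $\Delta=c_2u^2$ yields $|E_j^D-E_j^{\BO,D}|\le C\kappa\le C\lambda^2$, as required.

\subsection{Repulsion and very weak attraction}\label{gas}

For $u\ge-L\sqrt\lambda$ no adiabatic argument is available. Instead, we show that the coupling terms are small.

At energy $\lambda$ the typical momenta are of order $\sqrt\lambda$, and Eq.~(\ref{Sbound}) suggests that $S$ is of order $\lambda^{3/2}$. This needs proof, because the contact interaction produces long momentum tails \cite{OD}. A two-body collision, however, gives large momenta to only two of the three atoms in each term of Eq.~(\ref{Sbound}). In Appendix~\ref{appS} this observation leads to the following estimate.

\begin{lemma}\label{cubic}
If $\sqrt\kappa\le\lambda\le1$ and $u\ge-L\sqrt\lambda$, then
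\[
\av{\psi,|S|\psi}\le C\lambda^{-1/2}\|(K+\lambda)\psi\|^2
\]
for all $\psi$ in the domain of $K$.
\end{lemma}

Let $\Pi$ be the spectral projection on $K\le4\lambda$, and let $\Pi^\perp=1-\Pi$. Equations~(\ref{trace}) and (\ref{eps}) give $T\le C(K+\lambda)$. Since $|S|$ is a positive operator, Lemma~\ref{cubic} and Eq.~(\ref{Sbound}) imply
\[
\pm S\le|S|\le2\Pi|S|\Pi+2\Pi^\perp|S|\Pi^\perp\le C\lambda^{3/2}\Pi+CK\Pi^\perp .
\]
We insert this in Eq.~(\ref{coupling}), and use $2|\theta|\lambda^{3/2}\le\theta^2\lambda+\lambda^2$ and $\theta^2\le Cw$. The result is
\begin{equation}
\pm\big[h(\theta)-\epsilon_*-w-K\big]\le C(\lambda w+\lambda^2)\Pi+C|\theta|K\Pi^\perp .
\end{equation}
Choose $\theta_0$ so that the coefficient of $K\Pi^\perp$ is at most $1/2$ for $|\theta|\le\theta_0$. On this interval,
\begin{align}
h(\theta)-\epsilon_*&\ge\min(K,2\lambda)+(1-C\lambda)w(\theta)-C\lambda^2,\label{lower}\\
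\Pi[h(\theta)-\epsilon_*]\Pi&\le\big[K+(1+C\lambda)w(\theta)+C\lambda^2\big]\Pi .\label{upper}
\end{align}
Equation~(\ref{outer}) holds for small $\lambda_0$, by Eqs.~(\ref{Tbound}) and (\ref{eps}) and because $V\ge-C\sqrt\lambda$.

The right sides of Eqs.~(\ref{lower}) and (\ref{upper}) have eigenvectors that do not depend on $\theta$, so for these operators the separation is exact. Furthermore, the min-max principle at fixed $\theta$ gives the same two bounds for each curve $\epsilon_n(\theta)-\epsilon_*$, with $K$ replaced by its $n$th eigenvalue $K_n$. The lower bound holds for all $n$, and the upper bound for $K_n\le4\lambda$. The exact problem and the BO problem are thus enclosed between the same pair of separable problems.

Let $D_j$ be the $j$th Dirichlet level of $-\mu\partial_\theta^2+w+K$. For both $\mathcal E=E_j^D$ and $\mathcal E=E_j^{\BO,D}$ we conclude that
\begin{align*}
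\mathcal E-\epsilon_*&\ge(1-C\lambda)\min(D_j,2\lambda)-C\lambda^2,\\
\mathcal E-\epsilon_*&\le(1+C\lambda)D_j+C\lambda^2\qquad\text{if }D_j\le4\lambda .
\end{align*}
Since $E_j^D-\epsilon_*\le\lambda+C\lambda^2$, the first line forces $D_j<2\lambda$ when $\lambda_0$ is small. Both levels then lie within $C\lambda^2$ of $\epsilon_*+D_j$, which settles this regime.

We have also obtained a quantitative lattice version of Kohn's theorem. In this regime the spectrum is, up to $O(\lambda^2)$, the sum of the relative spectrum at rest and a center-of-mass spectrum that does not depend on the interaction.

\subsection{High levels}\label{high}

Finally, let $\lambda>\lambda_0$. Let $\nu_j$ be the ordered values of $K_n+\kappa Nm^2/4$ with $n,m\ge0$. These are the Neumann levels of $-\mu\partial_\theta^2+K$ on $I$. The Dirichlet levels follow from $m\to m+1$, and the $j$th of them is at most $2\nu_j+N/2$.

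Since $\|h(\theta)-h(0)\|\le N$, comparison with these two problems gives
\[
E_j-\epsilon_*\ge\nu_j-N,\qquad 0\le E_j^\BO-\epsilon_*\le2\nu_j+3N/2 .
\]
Hence $|E_j-E_j^\BO|\le2\lambda+4N\le C\lambda^2$. This completes the proof of Theorem~\ref{main}. \qed

\subsection{Optimality}

The orders in Eq.~(\ref{result}) are attained by two noninteracting atoms. For $a\to0$ and $F$ in a compact subset of $(0,\infty)$, the low levels of $-a\partial_r^2+F(1-\cos r)$ on the circle are \cite{DLMF}
\[
\sqrt{2aF}\,(m+\tfrac12)-\frac a{16}(2m^2+2m+1)+O(a^{3/2}).
\]
With $a=\kappa$ and $F=1/2$ these are the one-atom levels. The lowest two-atom level with $n$ quanta has all of them in one atom, and its energy is
\[
E=\sqrt\kappa\,(n+1)-\frac\kappa{16}(2n^2+2n+2)+O(\kappa^{3/2}).
\]
With $a=\kappa/2$ and $F=\cos\theta$ we obtain the potential curves near $\theta=0$,
\[
1-\cos\theta+\sqrt{\kappa\cos\theta}\,(k+\tfrac12)-\frac\kappa{32}(2k^2+2k+1)+O(\kappa^{3/2}),
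\]
where $k$ is even for bosons. The anharmonic expansion \cite{Simon} of Eq.~(\ref{BO}) then gives, for $m$ center-of-mass quanta and $n=m+k$,
\[
E^\BO=\sqrt\kappa\,(n+1)-\frac\kappa{16}(n^2+3n+2+2mk)+O(\kappa^{3/2}).
\]

The exact and BO spectra both have $\lfloor n/2\rfloor+1$ levels with $n$ quanta. If $n$ is divisible by four, the lowest BO level among them has $m=k$. For this level, at fixed $n$ and $\kappa\to0$,
\begin{equation}
E_j^\BO-E_j=\frac{n(n-2)}{32}\,\kappa+O(\kappa^{3/2}),\qquad E_j-E_0=n\sqrt\kappa+O(\kappa).
\end{equation}
Neither the order $\kappa$ nor the quadratic growth with excitation energy can therefore be improved.

This example also shows why Theorem~\ref{main} concerns energies. To leading order, the two exact states with $n=2$ are equal-weight superpositions of the BO states $(m,k)=(2,0)$ and $(0,2)$.

The constant $C_N$ cannot be independent of $N$. At $u=0$ the ground state is a product of even one-atom states. Equation~(\ref{split}) then gives $E_0\ge\epsilon_*+\kappa\av{x_1^2}$, where $\kappa\av{x_1^2}=\sqrt\kappa/4+O(\kappa)$ does not depend on $N$. A constant trial function in Eq.~(\ref{BO}) and Eq.~(\ref{eps}) give $E_0^\BO\le\epsilon_*+\pi^2/(4N)$. For large $N$ and $\sqrt\kappa=20/N$, the error thus exceeds $\sqrt\kappa/10$. Consequently $C_N\ge N/200$ for large $N$.

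\subsection{Mixtures}

Theorem~\ref{main} also holds for any mixture of bosons and fermions with equal tunneling and trapping and with arbitrary repulsive couplings $u_{ij}\ge0$. This includes the repulsive Fermi-Hubbard chain. The curves $\epsilon_n$ are then taken in the appropriate symmetry sector, while $\epsilon_*$ remains the lowest eigenvalue of $h(0)$ without symmetry restriction.

Indeed, only the arguments of Secs.~\ref{gas} and \ref{high}, Eq.~(\ref{loc}) and Appendix~\ref{appS} are needed. They use neither Bose symmetry nor the equality of the couplings. Equation~(\ref{Ej}) follows from $\epsilon_*\ge0$ and from the trial function that avoids coincidences, symmetrized or antisymmetrized as required.

\section{Conclusion}

We have proved that the Born-Oppenheimer separation in quasi-momentum space gives the spectrum of $N$ trapped lattice bosons with an error of order $\kappa+(E_j-E_0)^2$, uniformly in the interaction. The order is optimal. For strong attraction, the picture proposed for two atoms in Ref.~\cite{SM} holds for every $N$, with explicit bounds on energies and wave functions.

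Strong attraction is not needed for the energies: at fixed atom number a weak trap suffices. The discrepancies found near $\gamma=0$ in Ref.~\cite{SM} refer to $\kappa=1$ and are consistent with this.

Our proof does not give a useful numerical value of $C_N$, and its true growth with $N$ remains open. The restriction to one dimension matters in two places: the control of collisions in Appendix~\ref{appS}, and the binding at arbitrarily weak attraction in Appendix~\ref{appgap}.

\appendix

\section{Estimate of the coupling term}\label{appS}

We prove Lemma~\ref{cubic}. Put $M=\|(K+\lambda)\psi\|$ and $\eta=(h(0)+\lambda)\psi$. Since $|\epsilon_*|\le C\lambda$ and $T\le C(K+\lambda)$,
\begin{equation}
\|\eta\|\le CM,\qquad\|\psi\|\le M/\lambda,\qquad\av T\le CM^2/\lambda .
\label{apriori}
\end{equation}
We also use the lattice localization identity, valid for real functions $\chi$ with bounded differences:
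\begin{equation}
\mathrm{Re}\av{\chi^2\psi,T\psi}=\av{\chi\psi,T\chi\psi}-\frac14\sum_{x,i}[\chi(x+e_i)-\chi(x)]^2\,\mathrm{Re}\,\overline{\psi(x)}\psi(x+e_i).
\label{IMS}
\end{equation}

\subsection{The trap}

The function $\chi=W^{1/2}$ changes by at most $\sqrt\kappa$ in one step, and $T+V\ge-C\lambda$ by Eq.~(\ref{trace}). Equation~(\ref{IMS}) therefore gives
\[
\|W\psi\|\,\|\eta\|\ge\mathrm{Re}\av{W\psi,\eta}\ge\|W\psi\|^2-C\lambda\|W\psi\|\,\|\psi\|-C\kappa\|\psi\|^2 .
\]
With $\kappa\le\lambda^2$ and Eq.~(\ref{apriori}), we obtain
\begin{equation}
\|W\psi\|\le CM .
\label{Wpsi}
\end{equation}

\subsection{The contact interaction}

Next we show that
\begin{equation}
\|uP_{ij}\psi\|\le C\lambda^{-1/4}M .
\label{contact}
\end{equation}
For $u\le0$ this follows from $u^2\le L^2\lambda$ and Eqs.~(\ref{trace}) and (\ref{apriori}).

For $u>0$ take $(i,j)=(1,2)$. Let $\Phi(y)$ and $Y(y)$ be the norms of $\psi$ and $\eta$ on the slice $x_1-x_2=y$. On this slice, take the inner product of $\eta=(T+W+V+\lambda)\psi$ with $\psi$. The trap, the other interactions and the kinetic energy of atoms $3,\dots,N$ preserve the slice and are nonnegative. The shifts $\tau_1^{\pm1}$ and $\tau_2^{\pm1}$ map neighboring slices onto it isometrically. Hence
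\[
(1+\lambda+u\delta_{y0})\Phi(y)-\tfrac12[\Phi(y+1)+\Phi(y-1)]\le Y(y),
\]
which is also trivially true where $\Phi(y)=0$.

Define $z\in(0,1)$ by $z+z^{-1}=2(1+\lambda)$. We multiply by $z^{|y|}$ and sum over $y$. On the left all terms with $\Phi(y)$, $y\ne0$, cancel, and
\[
(1+\lambda-z+u)\Phi(0)\le\Big(\sum_yz^{2|y|}\Big)^{1/2}\|\eta\|
=\frac{(1+\lambda)^{1/2}}{(2\lambda+\lambda^2)^{1/4}}\,\|\eta\| .
\]
Since $\|uP_{12}\psi\|=u\Phi(0)$, this proves Eq.~(\ref{contact}) for every $u>0$.

\subsection{The momentum tails}

With $G=(T+\lambda)^{-1}$ we can write
\begin{equation}
\psi=G(\eta-W\psi)-\sum_{i<j}GP_{ij}\,(uP_{ij}\psi).
\label{resolvent}
\end{equation}
Equation~(\ref{Sbound}) gives $\||S|^{1/2}G\|^2\le C\sup_{t\ge0}t^{3/2}(t+\lambda)^{-2}\le C\lambda^{-1/2}$.

The range of $P_{12}$ consists of the functions that are invariant under $(r_1,r_2)\mapsto(r_1+t,r_2-t)$. Thus $\||S|^{1/2}GP_{12}\|^2$ is at most the supremum of the $t$-average of $|S|G^2$. Put $\beta^2=\sum_{k\ge3}s_k^2$, which does not depend on $t$. Every term in the sum in Eq.~(\ref{Sbound}) contains an index $k\ge3$, so $|S|\le C\beta T$. Also $T\ge\beta^2+s_1^2$. The average therefore vanishes if $\beta=0$, and is otherwise at most
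\[
C\int_{-\pi}^{\pi}\frac{\mathrm dt}{2\pi}\,\frac{\beta}{\beta^2+\sin^2(t/2)}=\frac C{\sqrt{1+\beta^2}}\le C .
\]
The same bound holds for every pair. Applying $|S|^{1/2}$ to Eq.~(\ref{resolvent}) and using Eqs.~(\ref{Wpsi}) and (\ref{contact}), we find $\||S|^{1/2}\psi\|\le C\lambda^{-1/4}M$. \qed

\section{Gap of the bound cluster}\label{appgap}

We prove Lemma~\ref{gap}, working without symmetry restriction and with $-2\le u<0$. The existence of lattice $N$-body bound states was studied in Ref.~\cite{KM}. What we need is a gap of order $u^2$ with a uniform constant.

Let $\varepsilon_n$ be the bottom of the spectrum of $T+V$ for $n$ atoms, with $\varepsilon_1=0$. By Eq.~(\ref{trace}) and $V\le0$, we have $-Cu^2\le\varepsilon_N\le0$. Put $Q=T+V-\varepsilon_N\ge0$ and $Q[\psi]=\av{\psi,Q\psi}$.

\subsection{Binding energy}

Split the atoms into the groups $\{1,\dots,n\}$ and $\{n+1,\dots,N\}$. As coordinates we use the relative configurations within the groups and $y=x_1-x_N$.

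Consider a product $\phi_1\phi_2\varphi(y)$ of normalized nonnegative functions, where $\phi_1$ and $\phi_2$ nearly minimize the energies of the groups. The factor $\varphi$ multiplies $\av{\tau_1}$ and $\av{\tau_N}$ by $\rho=\sum_y\varphi(y)\varphi(y+1)$. This raises the kinetic energy by at most $1-\rho$. The interaction between the groups contributes at most $u\varphi(0)^2$.

The minimum of $1-\rho+u\varphi(0)^2$ is the ground-state energy of $1-\cos p+u\delta_{y0}$ on $\Z$, namely $1-\sqrt{1+u^2}$. Therefore
\begin{equation}
\varepsilon_N\le\varepsilon_n+\varepsilon_{N-n}-b,\qquad b=\sqrt{1+u^2}-1\ge u^2/4 .
\label{bind}
\end{equation}

If the interaction between the groups is removed, the energy is at least $\varepsilon_n+\varepsilon_{N-n}$. Indeed, Fourier transformation in $y$ only attaches phases to $\tau_1$ and $\tau_N$, and by the diamagnetic inequality these cannot lower the energy.

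\subsection{Size of low-energy states}

We use a partition of unity of the Ruelle-Simon type \cite{CFKS}. For each splitting $a$ into two nonempty groups, let $d_a(x)$ be the smallest distance between atoms in different groups. Put $\tilde\chi_a=\min(d_a/R,1)$ and $\tilde\chi_0=1-\max_a\tilde\chi_a$. The sum of their squares is at least $1/2$, and we normalize them to obtain $\chi_0^2+\sum_a\chi_a^2=1$.

These functions change by at most $C/R$ in one step. The function $\chi_0$ is supported in the set $B$ of configurations with diameter at most $NR$. On the support of $\chi_a$ the two groups do not interact. Equations~(\ref{IMS}) and (\ref{bind}) give
\[
Q[\psi]+CR^{-2}\|\psi\|^2\ge Q[\chi_0\psi]+b\big(\|\psi\|^2-\|\chi_0\psi\|^2\big).
\]
Hence there is a constant $R_0$ such that, whenever $R\ge R_0/|u|$ and $Q[\psi]\le b\|\psi\|^2/4$,
\begin{equation}
\|\chi_0\psi\|^2\ge\tfrac12\|\psi\|^2,\qquad Q[\chi_0\psi]\le Q[\psi]+CR^{-2}\|\psi\|^2 .
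\label{tight}
\end{equation}

If $|u|\ge R_0\kappa^{1/4}$, we may apply this with $R=\kappa^{-1/4}$ to a minimizing sequence of $Q$. Since $W\le C\kappa R^2$ on $B$, we obtain
\begin{equation}
\epsilon_*\le\varepsilon_N+C\sqrt\kappa .
\label{trapshift}
\end{equation}

\subsection{The gap}

Suppose that $Q[\psi]\le\delta u^2\|\psi\|^2$ on a two-dimensional space of real functions, with $\delta\le1/32$. We show that $\delta\ge c$.

By continuity along a path from $\psi$ to $-\psi$, the space contains a function whose positive and negative parts satisfy $\|\psi_\pm\|^2=1/2$. The off-diagonal elements of $Q$ are nonpositive, so $Q[\psi_\pm]\le Q[\psi]\le\delta u^2$.

Take $R=R_0/|u|$. By Eqs.~(\ref{tight}) and (\ref{trace}), the functions $\chi_0\psi_\pm$ have squared norm at least $1/4$ and kinetic energy at most $Cu^2$. By Markov's inequality, at least $1/8$ of squared norm lies in a region $T\le Cu^2$ of momentum space. This region has measure at most $C|u|^{N-1}$. A Fourier transform is bounded by the $\ell^1$ norm, and so
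\begin{equation}
\sum_{x\in B}\psi_\pm(x)\ge c\,|u|^{-(N-1)/2}.
\label{l1}
\end{equation}

The kernel of $\ee^{-tT}$ on $\Lambda$ is $\sum_{n\in\Z}\prod_ip_t(x_i-x_i'+n)$. Here $p_t$ is the transition probability of the continuous-time simple random walk with variance $t/2$. The local central limit theorem \cite{LL}, together with $p_t>0$, implies the following: for each fixed $\alpha$ there is $c_\alpha>0$ with $p_t(m)\ge c_\alpha t^{-1/2}$ for $t\ge1$ and $|m|\le\alpha\sqrt t$.

Take $t=4/u^2$, choose representatives with $x_1=x_1'=0$, and keep the terms with $0\le n\le\sqrt t$. Since $V\le0$ and $t\varepsilon_N\ge-C$,
\[
\ee^{-tQ}(x,x')\ge\ee^{t\varepsilon_N}\,\ee^{-tT}(x,x')\ge c\,|u|^{N-1},\qquad x,x'\in B .
\]
Together with Eq.~(\ref{l1}) this gives $\av{\psi_+,\ee^{-tQ}\psi_-}\ge c$. On the other hand, $\av{\psi_+,\psi_-}=0$ and $0\le1-\ee^{-tQ}\le tQ$, so
\[
\av{\psi_+,\ee^{-tQ}\psi_-}\le t\,Q[\psi_+]^{1/2}Q[\psi_-]^{1/2}\le4\delta .
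\]
Thus $\delta\ge c$, and the second min-max value of $T+V$ is at least $\varepsilon_N+cu^2$.

Since $W\ge0$, it follows that $\epsilon_1(0)\ge\varepsilon_N+cu^2$. With Eq.~(\ref{trapshift}) and a sufficiently large $L_0$, this proves part (a). It also shows that $\varepsilon_N$ is a simple isolated eigenvalue of $T+V$. Its eigenfunction $\phi$ is strictly positive by the Perron-Frobenius theorem.

\subsection{Nonzero quasi-momentum}

Let $\varepsilon(u,\theta)$ be the bottom of the spectrum of $T(\theta)+V$. It is continuous in both variables, and $\varepsilon(u,\theta)\ge\varepsilon(u,0)=\varepsilon_N$. We claim that this inequality is strict for $0<|\theta|\le\pi/N$ and $-2\le u\le0$. For $u=0$ this is Eq.~(\ref{Tbound}).

Suppose that equality holds for some $u<0$, and let $\psi_m$ be a normalized minimizing sequence. Then $|\psi_m|$ is minimizing for $T+V$, so $|\psi_m|\to\phi$ by the gap. A subsequence of $\psi_m$ converges pointwise to a function $\psi$ with $|\psi|=\phi$. The difference between the energies of $\psi_m$ and $|\psi_m|$ is
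\[
\frac12\sum_{x,i}\Big[|\psi_m(x)\psi_m(x+e_i)|-\mathrm{Re}\,\ee^{\ii\theta}\overline{\psi_m(x)}\psi_m(x+e_i)\Big].
\]
It tends to zero, and every term is nonnegative. Hence $\ee^{\ii\theta}\psi(x+e_i)/\psi(x)>0$ for all $x$ and $i$. Moving each atom by one site returns us to the same point of $\Lambda$. This forces $\ee^{\ii N\theta}=1$, a contradiction.

By compactness, $\varepsilon(u,\theta)\ge\varepsilon_N+c_1$ for $-2\le u\le0$ and $\theta_1\le|\theta|\le\pi/N$. Part (b) follows from $\epsilon_0(\theta)\ge\varepsilon(u,\theta)$ and Eq.~(\ref{trapshift}). \qed

\begin{thebibliography}{99}
\bibitem{BDZ} I. Bloch, J. Dalibard, and W. Zwerger, Rev. Mod. Phys. \textbf{80}, 885 (2008).
\bibitem{Kohn} W. Kohn, Phys. Rev. \textbf{123}, 1242 (1961); L. Brey, N. F. Johnson, and B. I. Halperin, Phys. Rev. B \textbf{40}, 10647 (1989).
\bibitem{Rey} A. M. Rey, G. Pupillo, C. W. Clark, and C. J. Williams, Phys. Rev. A \textbf{72}, 033616 (2005).
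\bibitem{VP} M. Valiente and D. Petrosyan, Europhys. Lett. \textbf{83}, 30007 (2008).
\bibitem{SGM} O. S. S\o rensen, S. Gammelmark, and K. M\o lmer, Phys. Rev. A \textbf{85}, 043617 (2012).
\bibitem{SM} O. S. S\o rensen and K. M\o lmer, \emph{Born-Oppenheimer description of two atoms in a combined oscillator and lattice trap}, arXiv:1205.2231.
\bibitem{CDS} J.-M. Combes, P. Duclos, and R. Seiler, in \emph{Rigorous Atomic and Molecular Physics}, edited by G. Velo and A. S. Wightman (Plenum, New York, 1981).
\bibitem{KMSW} M. Klein, A. Martinez, R. Seiler, and X. P. Wang, Commun. Math. Phys. \textbf{143}, 607 (1992).
\bibitem{Jecko} T. Jecko, \emph{On the mathematical treatment of the Born-Oppenheimer approximation}, arXiv:1303.5833.
\bibitem{PST} G. Panati, H. Spohn, and S. Teufel, Commun. Math. Phys. \textbf{242}, 547 (2003).
\bibitem{KR} M. Klein and E. Rosenberger, J. Funct. Anal. \textbf{257}, 3409 (2009).
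\bibitem{KPV} M. Keller, L. Pettinari, and C. J. F. van de Ven, \emph{Coupling of the continuum and semiclassical limit. Part I: convergence of eigenvalues}, arXiv:2602.23156.
\bibitem{Epstein} V. F. Brattsev, Dokl. Akad. Nauk SSSR \textbf{160}, 570 (1965); S. T. Epstein, J. Chem. Phys. \textbf{44}, 836 (1966).
\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, \emph{Schr\"odinger Operators} (Springer, Berlin, 1987), Chap.~3.
\bibitem{OD} M. Olshanii and V. Dunjko, Phys. Rev. Lett. \textbf{91}, 090401 (2003).
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Sec.~28.8.
\bibitem{Simon} B. Simon, Ann. Inst. Henri Poincar\'e A \textbf{38}, 295 (1983).
\bibitem{KM} S. Yu. Kholmatov and Z. I. Muminov, \emph{Existence of bound states of $N$-body problem in an optical lattice}, arXiv:1408.4280.
\bibitem{LL} G. F. Lawler and V. Limic, \emph{Random Walk: A Modern Introduction} (Cambridge University Press, Cambridge, 2010), Chap.~2.
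\end{thebibliography}

\end{document}
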